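\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}
{\enspace\vrule height5pt depth0pt width5pt\par\bigskip}

\def\P {{\mathcal P}}
\def\R {{\mathcal R}}
\def\L {{\mathcal L}}

\begin{document}
\title{A short proof of the clustered coloring theorem\\ for immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Liu determined, up to a small additive constant, how many colors are needed to color the graphs with no $H$-immersion so that monochromatic components have bounded size.
His proof combines a structure theorem for excluded immersions with a long analysis of a greedy coloring.
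We give a short proof whose only outside ingredients are Menger's theorem and Mader's theorem that large average degree forces a clique minor.

The new proof also gives a sharper upper bound.
It matches Liu's lower bound whenever that bound is at least four and $H$ has two vertices of maximum degree.
\end{abstract}

\section{Introduction}

Graphs are finite throughout, and they may have loops and parallel edges.
A loop contributes two to the degree of its end.
An {\it $H$-immersion} in a graph $G$ consists of an injection $\pi: V(H) \rightarrow V(G)$ and pairwise edge-disjoint subgraphs of $G$, one for each edge of $H$: a path from $\pi(u)$ to $\pi(v)$ for a non-loop edge $uv$, and a cycle through $\pi(v)$ for a loop at $v$.
Lescure and Meyniel \cite{lm} and Abu-Khzam and Langston \cite{al} proposed an analog of Hadwiger's conjecture, namely that $t$ colors suffice to properly color any graph with no $K_{t+1}$-immersion.

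Far fewer colors suffice if small monochromatic components are tolerated.
A vertex-coloring has {\it clustering $N$} if every monochromatic component has at most $N$ vertices.
The {\it clustered chromatic number} of a class of graphs is the least $k$ such that, for some $N$, all its members are $k$-colorable with clustering $N$.
We write $\chi_*(x)$ for this number when the class consists of the graphs of maximum degree at most $x$, and $\chi_*(H)$ when it consists of the graphs with no $H$-immersion.
For $x \geq 1$, the value $\chi_*(x)$ lies between $\lfloor \frac{x+6}{4} \rfloor$ and $\lceil \frac{x+1}{3} \rceil$ \cite{adov,hst}.
Fox observed that graphs of bounded degree give lower bounds for $\chi_*(H)$ (see \cite{hw}), and Liu showed that these bounds are nearly exact.

\begin{theorem}[Liu \cite{l_clu}] \label{main}
The following hold for every graph $H$ of maximum degree $d \geq 1$.
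	\begin{enumerate}
		\item $\chi_*(H)=1$ when $d=1$.
		\item $\chi_*(d-1) \leq \chi_*(H) \leq \max\{\chi_*(d-2)+1,4\}$ when $d \geq 2$ and only one vertex of $H$ has degree $d$.
		\item $\chi_*(d-2)+1 \leq \chi_*(H) \leq \max\{\chi_*(d-1)+1,4\}$ when $d \geq 2$ and two or more vertices of $H$ have degree $d$.
	\end{enumerate}
\end{theorem}

The difficulty lies in the upper bounds.
Liu's proof, the only one we know of, reduces the problem to 4-edge-connected graphs and applies a global decomposition theorem \cite{l_str}, which in turn rests on a local structure theorem \cite{l_ep}.
It then colors the decomposition greedily, and tracks the ages of the monochromatic components to bound their sizes.

We give a direct proof that uses none of these steps.
It treats Statements 2 and 3 together, and it improves the upper bound in Statement 3.

\begin{theorem} \label{upper}
Every graph $H$ of maximum degree $d \geq 2$ satisfies $\chi_*(H) \leq \max\{\chi_*(d-2)+1,4\}$.
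\end{theorem}

We color recursively along small edge-cuts.
The recursion gives a single color to all vertices of a set that have a neighbor outside it, so from the outside the set behaves like one vertex.
Hence it is enough to divide a set into a bounded center and parts with few outgoing edges, and to color the graph obtained by shrinking the parts.
We show that, locally, this graph either has no large clique minor or has almost all degrees less than $d$.
The first case is handled by the next theorem, which is the source of the number 4 in our proof.

\begin{theorem} \label{minor}
For all integers $\Delta \geq 1$ and $t \geq 2$, there is an integer $N$ such that every graph with maximum degree at most $\Delta$ and no $K_t$-minor is $4$-colorable with clustering $N$.
\end{theorem}

Theorem \ref{minor} is known, even with three colors.
Liu and Oum \cite{lo} proved this with the Graph Minor Structure Theorem; see also \cite{demww}.
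Hickingbotham \cite{hi} gave a proof that applies the Excluded Grid Theorem to breadth-first-search layers.
We follow his idea of building a minor from one layer and the layers above it, but a counting argument lets us avoid grids.

Several other ideas come from earlier work.
Our recursion descends from the tree-partition arguments of \cite{adov,do}.
The dichotomy between excluding a minor and having almost bounded degree is due to Grohe and Marx \cite{gm}, for topological minors.
Erde and Wei{\ss}auer \cite{ew} derived it concisely, and Liu and Luo \cite[Theorem 4.4]{ll} recently proved a version with a precise degree bound.
Partitions into well-linked sets and partitions with few crossing edges are used by Chekuri and Chuzhoy \cite{cc}.
The random choice of paths in Lemma \ref{layer} follows Reed and Wood \cite{rw}.
Lemma \ref{link} is an edge analog of a linkage lemma of Robertson and Seymour \cite[Section 5]{rs}, stated for the ``thorns'' of \cite{l_ep}, and our use of it resembles the packing arguments of \cite{l_ep,mw}.
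We prove everything we need from these sources.

Section \ref{sec:def} sets up notation and two facts about edge-cuts.
The recursion is in Section \ref{sec:rec}, and Section \ref{sec:minor} applies it to obtain Theorem \ref{minor}.
Theorems \ref{upper} and \ref{main} are proved in Section \ref{sec:proof}.
Section \ref{sec:remarks} records a further sharpening.

\section{Notations} \label{sec:def}

We write $[n]=\{1,\dots,n\}$.
Let $G$ be a graph.
For disjoint $A,B \subseteq V(G)$, let $e(A,B)$ be the number of edges between $A$ and $B$.
The {\it order} of $A$ is $\delta(A)=e(A,V(G)-A)$.
The {\it boundary} $\partial A$ is the set of vertices in $A$ with a neighbor outside $A$, so $\lvert \partial A \rvert \leq \delta(A)$.
Counting edges shows that for all $A,B \subseteq V(G)$,
\[
\delta(A \cap B)+\delta(A \cup B) \leq \delta(A)+\delta(B)
\quad\text{and}\quad
\delta(A-B)+\delta(B-A) \leq \delta(A)+\delta(B).
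\]
The first inequality says that $\delta$ is {\it submodular}.

Members of a partition are nonempty, and the empty set has the empty partition.
For a partition $\P$ of a subset of $V(G)$, the {\it quotient} $G/\P$ is the simple graph with vertex-set $\P$ in which distinct $P,P'$ are adjacent when $e(P,P')>0$.
The degree of $P$ in $G/\P$ is at most $\delta(P)$.

\begin{lemma} \label{uncross}
For any $Y_1,\dots,Y_p \subseteq V(G)$, there are pairwise disjoint sets $Y_i' \subseteq Y_i$ with the same union such that $\delta(Y_i') \leq \delta(Y_i)$ for every $i \in [p]$.
\end{lemma}

\begin{pf}
Among all choices that satisfy every requirement except possibly disjointness, take one with $\sum_i \lvert Y_i' \rvert$ minimum.
Suppose that $Y_i'$ meets $Y_j'$ for some $i \neq j$.
By the second inequality above, we may assume that $\delta(Y_i'-Y_j') \leq \delta(Y_i')$.
Replacing $Y_i'$ by $Y_i'-Y_j'$ contradicts minimality.
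\end{pf}

To {\it uncross} $Y_1,\dots,Y_p$ is to replace them by the partition formed by the nonempty sets $Y_i'$.

A set $R \subseteq V(G)$ is {\it well-linked} if for every $Y \subseteq R$,
\[
e(Y,R-Y) \geq \min\{e(Y,V(G)-R),\ e(R-Y,V(G)-R)\}.
\]
This implies that
\begin{equation} \label{eq:wl}
\min\{\delta(Y),\delta(R-Y)\} \leq 2e(Y,R-Y).
\end{equation}

\begin{lemma} \label{split}
Every $A \subseteq V(G)$ has a partition into at most $3^{\delta(A)}$ well-linked sets whose orders sum to at most $3^{\delta(A)}$.
\end{lemma}

\begin{pf}
Take a partition $\R$ of $A$ that minimizes $\sum_{R \in \R}3^{\delta(R)}$.
This sum is at most $3^{\delta(A)}$, which gives both bounds.
If some $R \in \R$ is not well-linked, as witnessed by $Y$, then $Y$ and $R-Y$ are nonempty and both have order less than $\delta(R)$.
Replacing $R$ by these two sets decreases the sum, a contradiction.
\end{pf}

We use Menger's theorem, both for disjoint paths and in its integral max-flow min-cut form.
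The only other result we need is the following (see also \cite[Section 7.2]{diestel}).

\begin{theorem}[Mader \cite{mader}] \label{mader}
Every simple graph with average degree at least $2^t$ has a $K_t$-minor.
\end{theorem}

\section{From quotients to the whole graph} \label{sec:rec}

The next lemma is the recursion behind both Theorem \ref{upper} and Theorem \ref{minor}.

\begin{lemma} \label{rec}
Let $k,\theta,n$ be positive integers, and let $G$ be a graph.
Suppose that for every nonempty $A \subseteq V(G)$ of order at most $\theta$, there exist
	\begin{itemize}
		\item a nonempty set $X$ with $\partial A \subseteq X \subseteq A$ and $\lvert X \rvert \leq n$,
		\item a partition $\P$ of $A-X$ into sets of order at most $\theta$, and
		\item a $k$-coloring $c$ of $G/\P$ with clustering $n$ in which no member of $\P$ with color $1$ has a neighbor in $X$.
	\end{itemize}
Then $G$ is $k$-colorable with clustering $n^2$.
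\end{lemma}

\begin{pf}
For each such $A$, fix $X,\P,c$ as above and write $X_A=X$.
We show by induction on $\lvert A \rvert$ that $G[A]$ has a $k$-coloring with clustering $n^2$ in which all vertices of $X_A$ have the same color, and no vertex of $A-X_A$ with that color has a neighbor in $X_A$.
The case $A=V(G)$ is the lemma.

Give $X_A$ color 1.
Each $P \in \P$ is smaller than $A$, so we can color $G[P]$ by induction and permute the colors so that $X_P$ receives color $c(P)$.
Every edge leaving $P$ has an end in $X_P$.
Hence no vertex of $A-X_A$ with color 1 has a neighbor in $X_A$.
Moreover, every monochromatic component is contained in $X_A$, or in $P-X_P$ for a single $P \in \P$, or in the union of the sets $X_P$ as $P$ ranges over one $c$-monochromatic component of $G/\P$.
In each case it has at most $n^2$ vertices.
\end{pf}

\section{Application to minor-free graphs} \label{sec:minor}

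To prove Theorem \ref{minor}, we show that a breadth-first-search layer has no well-linked set of large order, and then 2-color each layer by Lemma \ref{rec}.
We begin with a standard way to cut up a tree.
When the vertices of a tree carry sets of labels, the labels of a subtree are the labels that appear on at least one of its vertices.

\begin{lemma} \label{tree}
Let $\Delta,q$ be positive integers.
Let $T$ be a tree of maximum degree at most $\Delta$ in which every vertex has at most $q$ labels.
Then $T$ can be vertex-partitioned into subtrees with at most $(\Delta+1)q$ labels each, such that all but at most one of them have at least $q$ labels.
\end{lemma}

\begin{pf}
Root $T$.
While the remaining tree has at least $q$ labels, take a deepest vertex that, together with its descendants, forms a subtree with at least $q$ labels, and remove this subtree.
It has at most $q+\Delta(q-1)$ labels.
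Whatever remains at the end is one more subtree.
\end{pf}

\begin{lemma} \label{layer}
For all integers $\Delta \geq 1$ and $t \geq 2$, there is a positive integer $\theta$ with the following property.
Let $G$ be a graph with maximum degree at most $\Delta$ and no $K_t$-minor.
Let $T$ be a tree in $G$, and let $F$ be a subgraph of $G-V(T)$ such that every vertex of $F$ has a neighbor in $T$.
Then, in the graph $F$, every well-linked set has order at most $\theta$.
\end{lemma}

\begin{pf}
Put
\[
\ell=\tbinom{t}{2}, \qquad q=2^t\ell\Delta, \qquad N=(\Delta+1)^2q^2+1, \qquad \theta=t(\Delta+1)\Delta^2N.
\]
For each $v \in V(F)$, fix a neighbor $p(v) \in V(T)$.
Orders and boundaries are taken in $F$.
Suppose that $R$ is well-linked and $\delta(R)>\theta$, so that $\lvert \partial R \rvert > t(\Delta+1)\Delta N$.

Label each $u \in V(T)$ with the vertices $v \in \partial R$ for which $p(v)=u$.
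Lemma \ref{tree}, with $\Delta N$ in place of $q$, produces more than $t$ subtrees.
So there are disjoint subtrees $T_1,\dots,T_t$ whose label sets $U_1,\dots,U_t$ have size at least $\Delta N$.
These label sets are disjoint subsets of $\partial R$.
Since $R$ is well-linked, for $i<j$ at least $\Delta N$ edges are needed to separate $U_i$ from $U_j$ in $F[R]$, and hence at least $N$ vertices are needed.
By Menger's theorem, $F$ contains a set $\L_{ij}$ of $N$ disjoint paths from $U_i$ to $U_j$.
Let $\L$ be the union of the $\ell$ sets $\L_{ij}$.

Now relabel $T$, giving $u$ the paths in $\L$ that contain a vertex $v$ with $p(v)=u$.
Each vertex gets at most $\ell\Delta \leq q$ labels.
Partition $T$ by Lemma \ref{tree}.
Suppose that there are more than $N$ subtrees, and take $N$ of them with at least $q$ labels each.
For some $i<j$, there are at least $qN/\ell \geq 2^tN$ pairs consisting of one of these subtrees and one of its labels in $\L_{ij}$.
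By contracting these $N$ subtrees and the $N$ paths in $\L_{ij}$, we obtain a simple minor of $G$ with $2N$ vertices and at least $2^tN$ edges.
This contradicts Theorem \ref{mader}.

So there are at most $N$ subtrees.
Two paths in $\L$ that share a vertex $v$ are both labels of the subtree containing $p(v)$.
Hence at most $N(\Delta+1)^2q^2<N^2$ pairs of paths in $\L$ intersect.
Choose one path from each $\L_{ij}$, uniformly and independently at random.
Each intersecting pair is chosen with probability $1/N^2$, so some choice consists of pairwise disjoint paths.
These paths and the trees $T_1,\dots,T_t$ give a $K_t$-minor of $G$, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{minor}]
Let $\theta$ be given by Lemma \ref{layer}, and let $n=3^{\Delta\theta}$.
We may assume that the given graph $G$ is connected.
Fix a vertex, and let $L_i$ be the set of vertices at distance $i$ from it.
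It suffices to 2-color each $G[L_i]$ with clustering $n^2$, since we can use the colors $1,2$ when $i$ is even and $3,4$ when $i$ is odd.

The case $i=0$ is trivial.
For $i \geq 1$, Lemma \ref{layer} applies to $F=G[L_i]$ and a spanning tree of $G[L_0 \cup \dots \cup L_{i-1}]$.
We check the hypothesis of Lemma \ref{rec} for $F$ with $k=2$, taking orders and boundaries in $F$.
Let $A$ be a nonempty set of order at most $\theta$.
Choose a nonempty $X$ with $\partial A \subseteq X \subseteq A$ and $\lvert X \rvert \leq \theta$.
Every edge leaving $A-X$ has an end in $X$, so $\delta(A-X) \leq \Delta\theta$.
By Lemma \ref{split}, $A-X$ has a partition into at most $n$ well-linked sets, and each of them has order at most $\theta$ by Lemma \ref{layer}.
Give all of them color 2.
Lemma \ref{rec} now gives the required coloring of $F$.
\end{pf}

\section{Proof of Theorem \ref{main}} \label{sec:proof}

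Subgraphs $T_1,\dots,T_r$ of a graph are called {\it thorns} if they are connected, pairwise edge-disjoint, and every two of them share a vertex.
A single vertex listed $r$ times is allowed, and it counts as $r$ thorns.
We first show that thorns can be rerouted to prescribed vertices unless a small edge-cut prevents it.

\begin{lemma} \label{link}
Let $m$ be a positive integer, let $T_1,\dots,T_{m^2}$ be thorns in a graph $G$, and let $z_1,\dots,z_m$ be vertices of $G$, not necessarily distinct.
Write $z(Y)=\lvert \{j \in [m]: z_j \in Y\} \rvert$.
Suppose that $\delta(Y) \geq z(Y)$ for every $Y \subseteq V(G)$ that is disjoint from some $T_i$.
Then $G$ has thorns $C_1,\dots,C_m$ with $z_j \in V(C_j)$ for every $j \in [m]$.
\end{lemma}

\begin{pf}
For $I \subseteq [m^2]$, let $G_I=G-\bigcup_{i \in I}E(T_i)$, and let $\delta_I$ denote order in $G_I$.
For $Y \subseteq V(G)$, define
\[
g_I(Y)=\delta_I(Y)+\lvert \{i \in I: T_i \text{ meets } Y\} \rvert-z(Y),
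\]
and let $\mu(I)=-\min_Y g_I(Y)$.
Then $0 \leq \mu(I) \leq m$.
If $g_I(Y)<0$, then $Y$ meets $T_i$ for at most $m-1$ indices $i \in I$.

Choose $I$ with $\lvert I \rvert \geq (m-1)\mu(I)+m$ and, subject to this, with $\mu(I)$ minimum.
The set $[m^2]$ is a candidate.
We claim that $\mu(I)=0$; suppose not.
The function $g_I$ is submodular, so some minimizer $Y$ of $g_I$ contains all the others.
Let $J=\{i \in I: T_i \text{ is disjoint from } Y\}$.
Then $\lvert J \rvert \geq (m-1)(\mu(I)-1)+m$, so $\mu(J) \geq \mu(I)$ by the choice of $I$.
Take $Z$ with $g_J(Z) \leq -\mu(I)<0$.

Since $\lvert J \rvert \geq m$, the set $Z$ is disjoint from some thorn, and therefore it contains no thorn.
So if $i \in I-J$ and $T_i$ meets $Z$, then $T_i$ has an edge leaving $Z$, and this edge is counted by $\delta_J(Z)$ but not by $\delta_I(Z)$.
It follows that $g_I(Z) \leq g_J(Z)$.
Thus $Z$ minimizes $g_I$, and $Z \subseteq Y$.
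But then $Z$ meets no $T_i$ with $i \in J$, so $g_J(Z)=\delta(Z)-z(Z) \geq 0$, a contradiction.

Hence $g_I \geq 0$.
Build a network from $G_I$, whose edges have capacity 1, as follows.
Add a source with an arc of capacity 1 to $z_j$ for each $j \in [m]$.
For each $i \in I$, add a node with arcs of infinite capacity from the vertices of $T_i$ and an arc of capacity 1 to a common sink.
A cut whose source side meets $V(G)$ in $Y$ has capacity at least $m+g_I(Y) \geq m$.
So there is an integral flow of value $m$.
It gives edge-disjoint paths $P_1,\dots,P_m$ in $G_I$ and distinct $i_1,\dots,i_m \in I$ such that $P_j$ joins $z_j$ to $T_{i_j}$.
Take $C_j=P_j \cup T_{i_j}$.
\end{pf}

The next lemma contains all the structure that we need.

\begin{lemma} \label{structure}
Let $H$ be a loopless graph with $h$ vertices and maximum degree $d \geq 2$.
Put $m=dh$ and $\theta=2m$.
Let $G$ be a connected graph, and let $R$ be a well-linked proper subset of $V(G)$ such that $G[R]$ has no $H$-immersion.
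Then there are a set $X \subseteq R$ with $\lvert X \rvert<h$ and a partition $\P$ of $R-X$ into sets of order at most $\theta$ such that either
	\begin{enumerate}
		\item $X=\emptyset$ and $G/\P$ has no $K_{m^2}$-minor, or
		\item at most $(h+\delta(R))\theta^{2\theta}$ members of $\P$ have order at least $d$.
	\end{enumerate}
\end{lemma}

\begin{pf}
Call a subset of $R$ {\it light} if its order is at most $\theta$.
Let $X$ be the set of vertices of $R$ that belong to no light set.
By uncrossing, $R-X$ has a partition into light sets.
Let $\Pi$ be such a partition with the smallest sum of orders, and call its members {\it parts}.
Splitting a part into the vertex-sets of its components keeps the parts light and preserves the sum, so we may assume that every part induces a connected subgraph.
Note that $G/\Pi$ has maximum degree at most $\theta$.

\medskip

\noindent{\bf Claim 1:} Every light set $Y$ contains at most $\theta$ parts and meets at most $2\theta$ parts.

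\medskip

\noindent{\bf Proof of Claim 1:}
Uncrossing $Y$ together with the parts not contained in $Y$ gives a partition of $R-X$ into light sets.
By the choice of $\Pi$, the orders of the parts contained in $Y$ sum to at most $\delta(Y) \leq \theta$.
Each of these orders is positive, because $G$ is connected and $R \neq V(G)$.
Every other part that meets $Y$ contains both ends of one of the at most $\theta$ edges leaving $Y$.
$\Box$

\medskip

If $X=\emptyset$ and $G/\Pi$ has no $K_{m^2}$-minor, then Statement 1 holds with $\P=\Pi$.
Otherwise we define thorns $T_1,\dots,T_{m^2}$ in $G[R]$ as follows.
	\begin{itemize}
		\item If $X \neq \emptyset$, take one vertex of $X$ and list it $m^2$ times.
		\item If $X=\emptyset$, the minor gives disjoint, pairwise adjacent sets $B_1,\dots,B_{m^2}$, each of which is a union of parts and induces a connected subgraph.
			Let $T_i$ consist of $G[B_i]$ and, for each $j>i$, one edge from $B_i$ to $B_j$ together with its end in $B_j$.
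	\end{itemize}
No light set contains more than $\theta$ of these thorns, by the definition of $X$ in the first case and by Claim 1 in the second.

\medskip

\noindent{\bf Claim 2:} If $Y \subseteq R$ is disjoint from some thorn and $e(Y,R-Y)<m$, then $Y$ is light.

\medskip

\noindent{\bf Proof of Claim 2:}
The set $R-Y$ contains one thorn, so it meets all of them.
Fewer than $m$ thorns have an edge between $Y$ and $R-Y$.
Since $m \geq 4$, it follows that $R-Y$ contains more than $m^2-m \geq \theta$ thorns, so it is not light.
By (\ref{eq:wl}), $Y$ is light.
$\Box$

\medskip

Call $S \subseteq R$ {\it free} if $e(Y,R-Y) \geq d\lvert Y \cap S \rvert$ for every $Y \subseteq R$ that is disjoint from some thorn.
The empty set is free, and so is every subset of a free set.
Suppose that some free set has size $h$, and identify it with $V(H)$.
Apply Lemma \ref{link} in $G[R]$, listing each vertex of this set $d$ times.
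We get $dh$ thorns $C_j$, with $d$ of them reserved for each vertex of $H$ and containing it.
Assign to each edge $uv$ of $H$ one thorn reserved for $u$ and one reserved for $v$, using none twice.
The union of these two contains a path from $u$ to $v$.
These paths form an $H$-immersion in $G[R]$, a contradiction.

Let $S$ be a maximal free set, so $\lvert S \rvert<h$.
For each $v \in R-S$, choose a minimal set $Y_v \subseteq R$ that is disjoint from some thorn and satisfies
\begin{equation} \label{eq:Y}
e(Y_v,R-Y_v) < d\,\lvert Y_v \cap (S \cup \{v\}) \rvert.
\end{equation}
Then $v \in Y_v$, since $S$ is free.
Both sides of (\ref{eq:Y}) are additive over the components of $G[Y_v]$, so $G[Y_v]$ is connected by minimality.
The right side is at most $m$, so $Y_v$ is light by Claim 2.
In particular $X \subseteq S$, and hence $\lvert X \rvert<h$.

Let $\Pi_0$ be the set of parts at distance less than $2\theta$ in $G/\Pi$ from some part that meets $S \cup \partial R$.
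Then $\lvert \Pi_0 \rvert \leq (h+\delta(R))\theta^{2\theta}$.
Consider a vertex $v \in R-X$ whose part is not in $\Pi_0$.
Then $v \notin S$.
The set $Y_v$ is contained in $R-X$, and by Claim 1 the parts that it meets induce a connected subgraph of $G/\Pi$ with at most $2\theta$ vertices.
So $Y_v$ is disjoint from $S \cup \partial R$, and (\ref{eq:Y}) gives $\delta(Y_v)=e(Y_v,R-Y_v)<d$.

Thus $R-X$ is the union of the members of $\Pi_0$ and some sets of order less than $d$.
Uncrossing all of them gives a partition $\P$ that satisfies Statement 2.
\end{pf}

\begin{pf}[Proof of Theorem \ref{upper}]
Subdividing the loops of $H$ preserves the maximum degree, and any graph with an immersion of the subdivided graph has an $H$-immersion.
So we may assume that $H$ is loopless.
Let $h,m,\theta$ be as in Lemma \ref{structure}, and let $k=\max\{\chi_*(d-2)+1,4\}$.
Choose the following constants.
	\begin{itemize}
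		\item Let $N$ be at least the clustering given by Theorem \ref{minor} for $\Delta=\theta$ and $t=m^2$, and large enough that all graphs of maximum degree at most $d-2$ are $\chi_*(d-2)$-colorable with clustering $N$.
		\item Let $s=3^{\theta(\theta+2)}$, $b=s+s(h+1)\theta^{2\theta}$ and $n=b(1+\theta N)$.
	\end{itemize}
Let $G$ have no $H$-immersion.
We may assume that $G$ is connected.
It suffices to check the hypothesis of Lemma \ref{rec} for $k,\theta,n$.

Let $A \subseteq V(G)$ be nonempty and of order at most $\theta$.
Choose a nonempty $M$ with $\partial A \subseteq M \subseteq A$ and $\lvert M \rvert \leq \theta$.
Form $G^+$ from $G$ by adding a new vertex and joining it to each vertex of $M$ by $\theta+1$ parallel edges.
From now on, orders, boundaries and well-linkedness refer to $G^+$.
Then $\delta(A) \leq \theta(\theta+2)$, and no subset of $A$ of order at most $\theta$ meets $M$.

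By Lemma \ref{split}, $A$ has a partition $\R$ into at most $s$ well-linked sets whose orders sum to at most $s$.
Apply Lemma \ref{structure} in $G^+$ to each $R \in \R$ to obtain $X_R$ and $\P_R$.
Say that $R$ has {\it type 1} if Statement 1 of that lemma holds, and {\it type 2} otherwise.
Put $X=\bigcup_{R \in \R}X_R$ and $\P=\bigcup_{R \in \R}\P_R$.
Then $M \subseteq X$ and $\lvert X \rvert \leq sh \leq n$, and the members of $\P$ have order at most $\theta$ in $G^+$, hence also in $G$.
It remains to color $G/\P$.

Call $P \in \P_R$ {\it exceptional} if it meets $\partial R$, or if $R$ has type 2 and $\delta(P) \geq d$.
Call it {\it ordinary} otherwise.
At most $b$ members of $\P$ are exceptional.
An ordinary member of $\P_R$ has no neighbor outside $R$, so we can color the ordinary members of each $\P_R$ separately.
	\begin{itemize}
		\item Suppose that $R$ has type 1.
			Color the ordinary members of $\P_R$ with 4 colors and clustering $N$, by Theorem \ref{minor}.
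			None of them has a neighbor in $X$, because $X_R=\emptyset$.
		\item Suppose that $R$ has type 2.
			Among the ordinary members of $\P_R$ with no neighbor in $X$, take a maximal stable set in $G/\P$ and give it color 1.
			Every other ordinary member of $\P_R$ has order at most $d-1$ and sends an edge to $X$ or to a member of this stable set.
			So these other members induce a subgraph of $G/\P$ with maximum degree at most $d-2$.
			Color it with the colors $2,\dots,\chi_*(d-2)+1$ and clustering $N$.
	\end{itemize}
Finally, give every exceptional member color 2.
No member with color 1 has a neighbor in $X$.
Since $G/\P$ has maximum degree at most $\theta$, every monochromatic component has at most $b+b\theta N=n$ vertices.
So Lemma \ref{rec} applies, and $G$ is $k$-colorable with clustering $n^2$.
\end{pf}

What remains of Theorem \ref{main} is easy, and we argue as in \cite{l_clu}.

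\bigskip

\begin{pf}[Proof of Theorem \ref{main}]
Let $h=\lvert V(H) \rvert$.
If $d=1$, then both the path on $h$ vertices and the star with $h$ leaves contain an $H$-immersion.
A connected graph with neither as a subgraph has at most $h^h$ vertices, so $\chi_*(H)=1$.

Let $d \geq 2$.
Both upper bounds follow from Theorem \ref{upper}, because $\chi_*(d-2) \leq \chi_*(d-1)$.
An immersion maps each vertex of $H$ to a vertex of at least the same degree, so $\chi_*(H) \geq \chi_*(d-1)$.

Now suppose that two vertices of $H$ have degree $d$.
Let $N$ be such that all graphs with no $H$-immersion are $\chi_*(H)$-colorable with clustering $N$.
Given a graph $L$ of maximum degree at most $d-2$, take $N$ disjoint copies of $L$ and join a new vertex $v$ to all their vertices.
Only $v$ can have degree at least $d$, so this graph has no $H$-immersion.
In a $\chi_*(H)$-coloring of it with clustering $N$, some copy of $L$ avoids the color of $v$.
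Hence $\chi_*(d-2) \leq \chi_*(H)-1$.
\end{pf}

\section{Concluding remarks} \label{sec:remarks}

The number 4 enters the proof of Theorem \ref{upper} only through Theorem \ref{minor}.
Liu and Oum \cite{lo} proved that the statement of Theorem \ref{minor} holds with 3 colors in place of 4.
If we quote their deeper result instead, the same proof gives $\chi_*(H) \leq \max\{\chi_*(d-2)+1,3\}$ for every graph $H$ of maximum degree $d \geq 2$.
Since $\chi_*(2) \geq 2$, this matches the lower bound in Statement 3 of Theorem \ref{main} whenever $d \geq 4$.

\begin{corollary}
If $H$ has maximum degree $d \geq 4$ and at least two vertices of degree $d$, then $\chi_*(H)=\chi_*(d-2)+1$.
In particular, $\chi_*(K_t)=\chi_*(t-3)+1$ for every $t \geq 5$.
\end{corollary}

We have made no attempt to keep the clustering small.
Also, the paths constructed in Lemma \ref{structure} may pass through the images of other vertices of $H$.
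So our argument does not address Liu's conjecture \cite{l_clu} that forbidding $H$ only as a strong immersion costs at most a constant number of extra colors.

\end{document}
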